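\documentclass[11pt,oneside]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qcr}[1]{\ulcorner #1\urcorner}
\newcommand{\PA}{\textnormal{PA}}
\newcommand{\UTB}{\textnormal{UTB}}
\newcommand{\USB}{\textnormal{USB}}
\newcommand{\RSAT}{\textnormal{RSAT}}
\newcommand{\Tr}{\textnormal{Tr}}
\newcommand{\Th}{\textnormal{Th}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\set}[2]{\{#1 \mid #2\}}

\title{Truth from recursive saturation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
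\maketitle

\section{Introduction}

Truth predicates are a familiar source of saturation in models of arithmetic.
If a nonstandard model of $\PA$ carries an inductive predicate satisfying the
uniform Tarski biconditionals, then every recursive type over it is realised,
by overspill. Thus there are first-order theories which \emph{impose recursive
saturation}: all their nonstandard models have recursively saturated
arithmetical reducts. One may ask whether a theory can achieve this without
having a truth predicate hidden in it.

Kossak \cite[Theorem 2.4]{kossak} showed that a countable extension of $\PA$
cannot do so, provided that it has induction for its whole language. This
proviso makes the MacDowell--Specker Theorem available. Łełyk and Wcisło
\cite[Section 5]{universal} removed it and obtained the following result, in
which $\UTB^-$ is the theory of uniform Tarski biconditionals with induction
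for arithmetical formulae only.

\begin{theorem}[Łełyk--Wcisło]\label{th_main}
Let $U\supseteq\PA$ be a theory in a countable language. If $U$ imposes
recursive saturation, then in every model of $U$ a predicate satisfying
$\UTB^-$ is definable, even without parameters.
\end{theorem}

Their argument, inspired by Casanovas and Farré \cite{cf}, builds a
transfinite chain of theories and invokes the Omitting Types Theorem at every
stage. It shows that the chain reaches an inconsistent theory, passes to a
countably saturated extension of the given model, and runs a second transfinite
argument there to find the first stage which produces a cofinally satisfied
formula.

We prove Theorem \ref{th_main} by a single application of the Omitting Types
Theorem, with no ordinals and no saturated extension. We keep two ingredients
of \cite{universal}: the type $\tau(a,y)$ saying that $y$ codes truth below
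$a$, and the final definition of truth by means of arbitrarily large $a$. What
we change is the theory over which $\tau$ is considered. If nothing is assumed
about $a$, then a formula isolating $\tau(a,y)$ may apply to a bounded set of
$a$'s only, and the iteration in \cite{universal} serves to get past such
formulae. We instead assume about $a$ everything that holds of all sufficiently
large elements, which excludes all of them at once. Reading consistency as
``holds for arbitrarily large elements'' is an old device, known from the
construction of elementary end extensions by Keisler and Morley \cite{km} (see
also \cite[Section 2.2]{ck}).

The paper is organised as follows. Section \ref{sect_prelim} fixes the notation
and recalls the two textbook facts on which the proof relies. Theorem
\ref{th_main} is proved in Subsection \ref{subsect_main}. In Subsection
\ref{subsect_rsat} we shorten the proof of its main consequence, namely that
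the theory $\RSAT$ of \cite{universal} is universal for imposing recursive
saturation. Section \ref{sect_seq}, which is not needed for these results,
adapts the argument to sequential theories. Section \ref{sect_summary} lists
what is left open.

\section{Preliminaries}\label{sect_prelim}

The language of a theory $U$ is denoted by $\Lang_U$. When $U\supseteq\PA$, we
assume induction only for \emph{arithmetical} formulae, that is, for formulae
of $\Lang_{\PA}$. Until Section \ref{sect_seq}, $z\in y$ refers to the usual
coding of bounded sets in $\PA$. The variable $t$ ranges over codes of closed
arithmetical terms, $t^{\circ}$ is the value of $t$, and $\qcr{\eta(\bar t)}$
is the code of the result of substituting the terms $\bar t$ for the free
variables of $\eta$. We write $\num{x}$ for the numeral naming $x$, and we use
the abbreviations
\[
\forall^{\infty}x\,\psi \;:=\; \exists w\,\forall x>w\ \psi,
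\qquad\qquad
\exists^{\infty}x\,\psi \;:=\; \forall w\,\exists x>w\ \psi .
\]

\begin{definition}
$\UTB^-$ consists of $\PA$ and, for each arithmetical formula $\eta(\bar v)$,
the axiom
\[
\forall\bar t\,\bigl(T(\qcr{\eta(\bar t)})\equiv\eta(\bar t^{\circ})\bigr).
\]
\end{definition}

A structure is \emph{recursively saturated} if it realises every finitely
satisfiable recursive set of formulae in one free variable and finitely many
parameters.

\begin{definition}\label{def_impose}
A theory $U\supseteq\PA$ \emph{imposes recursive saturation} if the
arithmetical reduct of each nonstandard model of $U$ is recursively saturated.
\end{definition}

\begin{remark}\label{rem_conventions}
This is the definition from the introduction of \cite{universal}. In Section 2
of that paper the condition is required of all models of $U$. Our hypothesis is
the weaker of the two, so Theorem \ref{th_main} covers both readings. Its
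conclusion implies, in the terminology of \cite{universal}, that $U$
semantically defines $\UTB^-$ modulo $\Lang_{\PA}$.
\end{remark}

The first fact we need is the existence of partial truth predicates (compare
\cite[Chapter 9]{kaye}).

\begin{fact}\label{fact_partial}
For any finitely many arithmetical formulae $\eta_1,\ldots,\eta_n$ there is an
arithmetical formula $\Tr(z)$ such that, for each $i$,
\[
\PA\vdash\forall\bar t\,\bigl(\Tr(\qcr{\eta_i(\bar t)})\equiv
\eta_i(\bar t^{\circ})\bigr).
\]
\end{fact}

Indeed, let $\Tr_0$ evaluate atomic sentences. Let $\Tr_{k+1}$ do the same, and
treat a compound sentence by Tarski's clause for its main connective or
quantifier, with $\Tr_k$ applied to the immediate subformulae or their closed
instances. By external induction, $\Tr_k$ works for all formulae of depth at
most $k$.

The second fact is the Omitting Types Theorem \cite[Theorem 2.2.9]{ck}, which
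we state in contrapositive form.

\begin{fact}\label{fact_ott}
Let $V$ be a consistent theory in a countable language, and let $\tau(y)$ be a
set of formulae which is realised in every model of $V$. Then there is a
formula $\phi(y)$ such that $V\nvdash\neg\exists y\,\phi(y)$ and
$V\vdash\forall y\,(\phi(y)\rightarrow\sigma(y))$ for all $\sigma\in\tau$.
\end{fact}

\section{Defining truth from recursive saturation}

\subsection{The main theorem}\label{subsect_main}

\begin{proof}[Proof of Theorem \ref{th_main}]
Fix $\M\models U$. Add a new constant $a$ to $\Lang_U$ and put
\[
V:=\set{\psi(a)}{\psi(x)\in\Lang_U \text{ and }
\M\models\forall^{\infty}x\,\psi(x)}.
\]
Any finitely many of these formulae $\psi(x)$ hold simultaneously for all
sufficiently large $x$, and hence so do their logical consequences. Therefore,
for every $\Lang_U$-formula $\psi(x)$,
\begin{equation}\label{eq_V}\tag{$*$}
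V\vdash\psi(a)\quad\Longleftrightarrow\quad
\M\models\forall^{\infty}x\,\psi(x).
\end{equation}
In particular, $V$ is consistent. It contains $U$ and the sentences $a>\num{n}$
for $n\in\omega$, so all its models have recursively saturated arithmetical
reducts.

Let $\tau(x,y)$ be the recursive set consisting of the formulae
\[
\tau_{\eta}(x,y):=\forall\bar t<x\,
\bigl(\qcr{\eta(\bar t)}\in y\equiv\eta(\bar t^{\circ})\bigr),
\qquad \eta\in\Lang_{\PA}.
\]
In any model of $V$, the set $\tau(a,y)$ is finitely satisfiable: given
$\eta_1,\ldots,\eta_n$, take $\Tr$ from Fact \ref{fact_partial} and let $y$
code a long enough initial part of the set defined by $\Tr$. Hence $\tau(a,y)$
is realised in every model of $V$. Let $\phi(a,y)$ be the formula given by Fact
\ref{fact_ott}. By \eqref{eq_V}, its two properties say that
\begin{align}
\M&\models\exists^{\infty}x\,\exists y\,\phi(x,y),\label{eq_cofinal}\\
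\M&\models\forall^{\infty}x\,\forall y\,
\bigl(\phi(x,y)\rightarrow\tau_{\eta}(x,y)\bigr)
\quad\text{for every }\eta\in\Lang_{\PA}.\label{eq_correct}
\end{align}
Now define
\[
T(z):=\exists^{\infty}x\,\exists y\,\bigl(\phi(x,y)\wedge z\in y\bigr).
\]
Fix $\eta$ and a tuple $\bar t$ of closed terms of $\M$. By \eqref{eq_correct},
once $x$ is large enough, every $y$ with $\phi(x,y)$ satisfies
$\qcr{\eta(\bar t)}\in y\equiv\eta(\bar t^{\circ})$. By \eqref{eq_cofinal},
such $y$ exist for arbitrarily large $x$. Thus
$\M\models T(\qcr{\eta(\bar t)})\equiv\eta(\bar t^{\circ})$.
\end{proof}

Observe that $\M$ may be uncountable, since only the language of $V$ has to be
countable. If $U$ has induction for all of $\Lang_U$, then the predicate $T$ is
inductive, and we recover Kossak's theorem.

\subsection{The universal theory}\label{subsect_rsat}

We recall the theory $\RSAT$ from \cite{universal}. Let $p$ range over indices
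of primitive recursive sequences $(\phi^p_i(\bar y,x))_{i\in\omega}$ of
arithmetical formulae, and let $\Phi^p_n:=\bigwedge_{i<n}\phi^p_i$.

\begin{definition}
$\RSAT$ consists of $\PA$ and the universal closures of the following formulae,
for all $p$ and all $n\in\omega$, where $R$ is a new ternary predicate:
\begin{itemize}
\item[OP] $\exists x\,\Phi^p_n(\bar y,x)\rightarrow\forall x\,
\bigl(R(\num{p},x,\langle\bar y\rangle)\rightarrow\Phi^p_n(\bar y,x)\bigr)$,
\item[NE] $\exists x\,R(\num{p},x,\langle\bar y\rangle)$.
\end{itemize}
\end{definition}

In \cite{universal}, the next theorem is derived from Theorem \ref{th_main} by
distinguishing whether or not $\omega$ is definable in the model. The second
case uses the construction of an inductive satisfaction class from a
compositional one, which is the main result of \cite{weak}. We keep a similar
case distinction, but we do not need that construction.

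\begin{theorem}[Łełyk--Wcisło]\label{th_rsat}
A theory $U\supseteq\PA$ in a countable language imposes recursive saturation
if and only if in every nonstandard model of $U$ a predicate satisfying $\RSAT$
is definable with parameters.
\end{theorem}

\begin{proof}
Every nonempty recursive set has a primitive recursive enumeration. So in a
model of $\RSAT$ each finitely satisfiable recursive set of arithmetical
formulae is realised, according to OP, by the element which NE provides. This
proves the implication from right to left.

For the converse, let $\M\models U$ be nonstandard and take $T$ from Theorem
\ref{th_main}. Writing $b=\langle b_1,\ldots,b_k\rangle$, put
\begin{align*}
\Theta(p,n,x,b)&:=\forall i<n\ \,
T(\qcr{\phi^p_i(\num{b_1},\ldots,\num{b_k},\num{x})}),\\
O(p,n,x,b)&:=\exists x'\,\Theta(p,n,x',b)\rightarrow\Theta(p,n,x,b).
\end{align*}
For standard $p$ and $n$, the formula $\Theta(p,n,x,b)$ is equivalent to
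$\Phi^p_n(\bar b,x)$. Call $n$ \emph{good} if
\[
\forall p\,\forall b\,\exists x\,\forall m\leq n\ \,O(p,m,x,b).
\]
Each standard $n$ is good: among the finitely many $m\leq n$ take the largest
one for which some $x$ satisfies $\Theta(p,m,x,b)$ (note that $m=0$ qualifies),
and use this $x$.

If some nonstandard $c$ is good, let $W:=[0,c]$. Otherwise let $W$ be the set
of good numbers, which is then $\omega$. In both cases $W$ is definable, and we
put
\[
R(p,x,b):=\forall m\in W\ \,O(p,m,x,b).
\]
OP holds because $\omega\subseteq W$. If $W=[0,c]$, then NE holds because $c$
is good. If $W=\omega$, then NE asks for an element realising the recursive set
of arithmetical formulae
\[
\set{\exists x'\,\Phi^p_m(\bar b,x')\rightarrow\Phi^p_m(\bar b,x)}{m\in\omega}.
\]
This set is finitely satisfiable, since standard numbers are good. Hence it is
realised, by recursive saturation.
\end{proof}

The standard model is not recursively saturated. So under the stronger
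convention of Remark \ref{rem_conventions}, the word ``nonstandard'' may be
dropped from Theorem \ref{th_rsat}.

\section{Sequential theories}\label{sect_seq}

Question Q2 of \cite{universal} asks, among other things, whether $\PA$ can be
replaced by a sequential theory. We show that it can, provided that the coding
apparatus belongs to the language for which saturation is imposed. The role of
``$x$ is large enough'' will be played by ``$x$ lists all elements of a large
enough finite set''.

In this section $U$ is a theory in a countable language, and
$\Lang\subseteq\Lang_U$ is a recursive language. We assume that $U$ proves the
axioms of adjunctive sets,
\[
\exists x\,\forall y\,(y\notin x),\qquad
\forall x\,\forall y\,\exists z\,\forall w\,(w\in z\equiv w\in x\vee w=y),
\]
where $\in$ now stands for some $\Lang$-formula. We also fix a one-dimensional
interpretation $K$ of $S^1_2$ in $U$, given by $\Lang$-formulae. By
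\emph{numbers} we mean the elements of the domain of $K$, taken up to the
equivalence relation which interprets equality. In any model, the numbers begin
with a copy of $\omega$. The theory $\USB_K(\Lang)$ consists of $U$ and the
axioms $\forall m\,(S(\qcr{\eta},m)\equiv\eta(m))$ for all $\eta(v)\in\Lang$.

Let $y\langle i,m\rangle$ say that some member of $y$ is a Kuratowski pair of a
representative of the number $i$ and the element $m$. In a model $\M\models U$
pairs exist and determine their coordinates, so every finite subset of
$\omega\times M$ has the form $\set{(i,m)}{y\langle i,m\rangle}$ for some $y$.
For a number $k$, put
\[
x[k]:=\set{m}{\text{for some $i<k$, $m$ is the only element with }
x\langle i,m\rangle}.
\]
These sets are uniformly $\Lang$-definable and have two evident properties:
\begin{itemize}
\item[(a)] if $k$ is standard, then $x[k]$ is finite;
\item[(b)] for every finite $F\subseteq M$ there is $x$ such that $x[k]=F$ for
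all $k\geq|F|$, standard or not.
\end{itemize}

\begin{theorem}\label{th_seq}
Suppose that the $\Lang$-reduct of every model of $U$ is recursively saturated.
Then in every model of $U$ a predicate satisfying $\USB_K(\Lang)$ is definable
with parameters.
\end{theorem}

\begin{proof}
Fix $\M\models U$. For $\eta(v)\in\Lang$ let
\[
\sigma_{\eta}(k,x,y):=\forall m\in x[k]\,
\bigl(y\langle\qcr{\eta},m\rangle\equiv\eta(m)\bigr).
\]
By (a), every standard $k$ satisfies
$\forall x\,\exists y\,\bigwedge_{\eta\in\Gamma}\sigma_{\eta}(k,x,y)$ for each
finite set $\Gamma$ of $\Lang$-formulae. By recursive saturation, some
nonstandard number $c$ satisfies all these formulae as well. Add to $\Lang_U$ a
name for $c$ and a new constant $a$. Let $V$ consist of the sentences
$\psi(c,a)$ for which there is a finite $F\subseteq M$ such that
$\M\models\psi(c,x)$ whenever $F\subseteq x[c]$.

The theory $V$ is closed under consequence, as a finite union of finite sets is
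finite. It is consistent by (b), and it contains $\Th(\M,c)$. Hence in every
model of $V$ the set $\set{\sigma_{\eta}(c,a,y)}{\eta\in\Lang}$ is finitely
satisfiable, and therefore realised. Fact \ref{fact_ott} now yields a formula
$\phi(x,y)$, with the parameter $c$, such that in $\M$:
\begin{itemize}
\item[(c)] for every finite $F$ there are $x,y$ with $\phi(x,y)$ and
$F\subseteq x[c]$;
\item[(d)] for every $\eta$ there is a finite $F_{\eta}$ such that $\phi(x,y)$
and $F_{\eta}\subseteq x[c]$ together imply $\sigma_{\eta}(c,x,y)$.
\end{itemize}

We cannot quantify over finite sets in $\M$, so we need a definable substitute.
Call a number $k$ \emph{small} if
\[
\forall b\,\forall b'\,\exists x\,\exists y\,
\bigl(\phi(x,y)\wedge b[k]\cup b'[k]\subseteq x[c]\bigr).
\]
Standard numbers are small, by (a) and (c). Moreover:
\begin{itemize}
\item[(e)] if $k$ is small, then for every $b$ and every finite $F$ there are
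$x,y$ with $\phi(x,y)$ and $b[k]\cup F\subseteq x[c]$.
\end{itemize}
For standard $k$ this follows from (a) and (c). For nonstandard $k$, use (b) to
write $F=b'[k]$. Define
\[
S(e,m):=\exists k\,\exists b\,\Bigl(k\text{ is small}\wedge
\forall x\,\forall y\,\bigl(\phi(x,y)\wedge b[k]\subseteq x[c]\rightarrow
y\langle e,m\rangle\bigr)\Bigr).
\]
Fix $\eta$ and $m$, and let $F:=F_{\eta}\cup\{m\}$. By (d), if $\phi(x,y)$ and
$F\subseteq x[c]$, then $y\langle\qcr{\eta},m\rangle\equiv\eta(m)$. So if
$\eta(m)$ holds, then $S(\qcr{\eta},m)$ is witnessed by $k=|F|$ and any $b$
with $b[k]=F$. Conversely, suppose that $k$ and $b$ witness $S(\qcr{\eta},m)$,
and take $x,y$ as in (e). Then $y\langle\qcr{\eta},m\rangle$ holds, and hence
so does $\eta(m)$.
\end{proof}

Let $\RSAT_K(\Lang)$ consist of $U$ and the axioms OP and NE for primitive
recursive sequences of $\Lang$-formulae $\phi^p_i(y,x)$, with numerals taken
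from $K$. One parameter variable $y$ is enough, since tuples are coded by
pairs.

\begin{corollary}\label{cor_seq}
The $\Lang$-reducts of all models of $U$ are recursively saturated if and only
if in every model of $U$ a predicate satisfying $\RSAT_K(\Lang)$ is definable
with parameters.
\end{corollary}

\begin{proof}
Repeat the proof of Theorem \ref{th_rsat}, with $S$ from Theorem \ref{th_seq}
in place of $T$. Now $\Theta(p,n,x,b)$ says that, for every $i<n$, the
predicate $S$ holds of the code of $\phi^p_i$, rewritten as a property of
pairs, and of some pair of $b$ and $x$. Since recursive functions are
representable in $S^1_2$, this is equivalent to $\Phi^p_n(b,x)$ for standard
$p$ and $n$. The rest of that proof uses no induction in $\M$ and applies
unchanged.
\end{proof}

\section{Summary and open problems}\label{sect_summary}

Theorem \ref{th_main} follows from omitting types once, over the theory of all
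sufficiently large elements. Theorem \ref{th_rsat} follows from it without any
further results on satisfaction classes. Corollary \ref{cor_seq} answers the
part of Question Q2 of \cite{universal} which concerns semantical definability
over sequential theories, under the assumption that $\in$ and $K$ are given by
$\Lang$-formulae. We do not address two other parts of that question.

\begin{enumerate}
\item[Q1] The truth definition in Theorem \ref{th_main} depends on $\Th(\M)$,
and examples in \cite[Section 5]{universal} show that in general it has to.
Those examples use infinitely many axioms on top of $\PA$.

\textit{If a finite extension of $\PA$ imposes recursive saturation, does a
single formula define a predicate satisfying $\RSAT$ in all its nonstandard
models?}

\item[Q2] Countability enters our proofs only through Fact \ref{fact_ott}.

\textit{Does Theorem \ref{th_rsat} hold for theories in uncountable languages?}
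\end{enumerate}

\end{document}
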